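# Gorenstein presentations and semidualizing complexes: a sharp form of the Jorgensen–Leuschke–Sather-Wagstaff theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jorgensen, Leuschke and Sather-Wagstaff characterized the Cohen–Macaulay local rings having both a dualizing module and a non-trivial semidualizing module. They are the quotients of Gorenstein rings by a sum of two suitably independent ideals. We extend this characterization to arbitrary local rings and any number of factors, using DG rings in the non-Cohen–Macaulay case. We remove two of its conditions and show that none of the remaining ones can be removed. We also construct artinian rings with prescribed systems of semidualizing modules. They show that chains of length $n$ characterize presentations with $n$ factors exactly when $n\le3$. They also show that every positive even number is the number of semidualizing modules of some local ring, and that neither reflexivity nor finiteness of G-dimension is transitive.

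## 1. Introduction

Local rings are commutative and noetherian. Write $[n]=\{1,\dots,n\}$ and $\Lambda^c=[n]\setminus\Lambda$.

A complex $C$ over a local ring $R$ is *semidualizing* if its total homology is finitely generated and the homothety $R\to\operatorname{RHom}_R(C,C)$ is an isomorphism. It is *trivial* if it is dualizing or a shift of $R$. Let $\mathfrak S(R)$ be the set of semidualizing complexes up to isomorphism and shift. This set is finite [CS, NS].

Write $X\preceq Y$ if $Y\simeq X\otimes^{\mathbf L}_RZ$ for some semidualizing $Z$. Equivalently, $X$ is $Y$-reflexive [Ge, §3]. A *chain of length $n$* consists of distinct $X_0,\dots,X_n\in\mathfrak S(R)$ with $X_i\preceq X_j$ for $i\le j$.

### Previous results

**Theorem** (Jorgensen–Leuschke–Sather-Wagstaff [JLS]). *A Cohen–Macaulay local ring $R$ with a dualizing module has a non-trivial semidualizing module if and only if there are a Gorenstein local ring $Q$ and ideals $I_1,I_2$ such that, with $R_j=Q/I_j$:*

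- (J1) $R\cong Q/(I_1+I_2)$;
- (J2) *$R_1$ and $R_2$ are Cohen–Macaulay and not Gorenstein;*
- (J3) *$\widehat{\operatorname{Tor}}{}^Q_i(R_1,R_2)=0$ and $\widehat{\operatorname{Ext}}{}_Q^i(R_1,R_2)=0$ for all $i\in\mathbb Z$;*
- (J4) *some $\operatorname{Ext}^c_Q(R_1,R_2)$ is not cyclic;*
- (J5) $\operatorname{Tor}^Q_{>0}(R_1,R_2)=0$.

The strongest extension I know is due to Amanzadeh and Dibaei [AD]. For a Cohen–Macaulay ring with a *suitable* chain of length $n$ ending at a dualizing module, they construct a presentation with $n$ ideals, and they prove partial converses. Suitability is an additional reflexivity hypothesis. For chains from $R$ to the dualizing module it is automatic if $n\le3$ [Am], or if $\preceq$ is transitive.

Sather-Wagstaff [SW] proved that, if $\preceq$ is transitive, a chain of length $n$ forces $|\mathfrak S(R)|\ge2^n$. Three related questions have, to my knowledge, remained open:

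- Is $\preceq$ transitive [SW, AD]?
- Is $|\mathfrak S(R)|$ always a power of $2$ [SW]?
- Does a composite of local homomorphisms of finite G-dimension have finite G-dimension [AF, (4.8)]?

### New results

A *local DG ring* is a non-negatively graded commutative DG ring $Q$ such that $H_0(Q)$ is a local ring and $H(Q)$ is finitely generated over it. Let $k$ be its residue field. Then $Q$ is *Gorenstein* if $\operatorname{RHom}_Q(k,Q)$ has one-dimensional total homology.

For Gorenstein $Q$, put $M^*=\operatorname{RHom}_Q(M,Q)$ and consider the natural map
$$\theta_{M,N}\colon M^*\otimes^{\mathbf L}_QN\longrightarrow\operatorname{RHom}_Q(M,N).$$
Call homologically finite DG modules $M,N$ *independent* if $\theta_{M,N}$ and $\theta_{M^*,N}$ are isomorphisms. For modules over an ordinary Gorenstein ring, this says exactly that all Tate homology and cohomology of $(M,N)$ vanishes (Lemma 2.2).

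**Definition.** A *presentation of length $n$* of a local ring $R$ consists of a Gorenstein local DG ring $Q$ and maps of local DG rings $Q\to R_i$ for $i\in[n]$, surjective on $H_0$, satisfying the conditions below. Here $R_\Lambda$ is the derived tensor product over $Q$ of the $R_i$ with $i\in\Lambda$, and $R_\emptyset=Q$.

- (P1) Each $R_\Lambda$ has bounded homology, and $R_{[n]}\simeq R$ as DG rings.
- (P2) No $R_i$ is Gorenstein.
- (P3) $R_\Lambda$ and $R_\Gamma$ are independent whenever $\Lambda\cap\Gamma=\emptyset$.

The presentation is *classical* if every $R_\Lambda$ has homology only in degree $0$. One may then take $Q$ to be an ordinary ring and $R_\Lambda=Q/\sum_{i\in\Lambda}I_i$.

By Lemmas 2.1 and 2.2, a classical presentation of length $2$ amounts to (J1), (J3), (J5), and the condition that neither $R_1$ nor $R_2$ is Gorenstein.

**Theorem A.** *For any local ring $R$ and any $n\ge2$, the following are equivalent.*

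*(a) $R$ has a presentation of length $n$.*

*(b) There are complexes $B_1,\dots,B_n$, none a shift of $R$, such that $B_\Lambda=\bigotimes^{\mathbf L}_{i\in\Lambda}B_i$ is semidualizing for every $\Lambda\subseteq[n]$ and $B_{[n]}$ is dualizing.*

*If $R$ is Cohen–Macaulay, the presentation can be chosen classical. For $n=2$, the conditions hold if and only if $R$ has a dualizing complex and a non-trivial semidualizing complex. For $n=3$, they hold if and only if $R$ has a dualizing complex and a chain of length $3$.*

In particular, (J4) and the Cohen–Macaulay requirements in (J2) can be deleted from the theorem of [JLS]. When $R$ is not Cohen–Macaulay, I do not know whether $Q$ can always be an ordinary ring.

No further condition can be deleted. The ring $k[[x,y]]/(x,y)^2$ has only trivial semidualizing modules. Presenting it with $I_1=I_2=(x,y)^2$ shows that (J5) is needed. Taking either ideal to be zero shows that both non-Gorenstein conditions are needed. The next theorem treats (J3).

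**Theorem B.** *For each of the two vanishing conditions in (J3), there are a Gorenstein local ring $Q$ and ideals $I_1,I_2$ satisfying that condition and (J2), (J4), (J5), such that $Q/(I_1+I_2)$ is artinian and has only trivial semidualizing modules.*

The failure of the chain criterion for $n\ge4$ comes from a general realization theorem. Write $(-)^\vee=\operatorname{Hom}_k(-,k)$.

**Theorem C.** *Let $k$ be an algebraically closed field and $n\ge2$. Let $\mathcal F$ be any family of subsets of $[n]$ that contains $\emptyset$ and is closed under complements. There are a finite-dimensional local $k$-algebra $S$ and a bijection $I\mapsto C_I$ from $\mathcal F$ onto $\mathfrak S(S)$ such that $C_\emptyset=S$, $C_{I^c}\cong C_I^\vee$, and, for $I,J,K\in\mathcal F$,*
$$C_I\otimes^{\mathbf L}_SC_J\simeq C_K\iff I\cap J=\emptyset\ \text{ and }\ I\cup J=K.$$
*In particular, $C_I\preceq C_K$ if and only if $I\subseteq K$ and $K\setminus I\in\mathcal F$.*

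**Corollary D.**

1. *For every $n\ge4$, some artinian local ring has a chain of length $n$, only $n(n-1)+2<2^n$ semidualizing modules, and no presentation of length $\ge4$.*
2. *The values of $|\mathfrak S(R)|$ on local rings with a dualizing complex are exactly $1$ and the positive even integers.*
3. *The relation $\preceq$ need not be transitive.*
4. *There are module-finite maps $A\to R\to S$ of artinian local rings such that $R$ is free over $A$ and $\operatorname{G-dim}_RS=0$, but $\operatorname{G-dim}_AS=\infty$.*

Thus all three questions above have negative answers.

## 2. Preliminaries

Complexes are indexed homologically. Let $\mathsf D^f_+(Q)$ consist of the DG modules whose homology is degreewise finitely generated and bounded below. Let $\mathsf D^f_b(Q)$ be its bounded part. Derived tensor products of DG algebras are formed using K-flat commutative DG algebra resolutions.

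By Nakayama's lemma, the derived tensor product of two nonzero objects of $\mathsf D^f_+(Q)$ is nonzero.

Let $Q$ be a Gorenstein local DG ring. Then $(-)^*$ preserves $\mathsf D^f_b(Q)$, and the biduality map $\delta_X\colon X\to X^{**}$ is an isomorphism there; see [FIJ]. As for rings, this follows from the case $X=k$ by dévissage and Nakayama's lemma.

Moreover, $(-)^*$ detects isomorphisms in $\mathsf D^f_+(Q)$. Indeed, if $Z^*=0$, then $(k\otimes^{\mathbf L}_QZ)^*=0$. Since $k\otimes^{\mathbf L}_QZ$ is a direct sum of shifts of $k$, it vanishes, and so $Z=0$.

**Lemma 2.1.** *For $M,N\in\mathsf D^f_b(Q)$, the map $\theta_{M^*,N}$ is an isomorphism if and only if*
$$\theta_{M,N^*}\colon M^*\otimes^{\mathbf L}_QN^*\to(M\otimes^{\mathbf L}_QN)^*$$
*is one. Independence is a symmetric relation.*

*Proof.* Let $X,Y\in\mathsf D^f_+(Q)$, and let $f\colon X\to Y^*$ and $g\colon Y\to X^*$ be the two adjoints of a pairing $X\otimes^{\mathbf L}_QY\to Q$. Suppose $f$ is an isomorphism. Since $Y^*$ is bounded above, $X$ is bounded, so $\delta_X$ is an isomorphism. From $f=g^*\delta_X$ it follows that $g^*$, and hence $g$, is an isomorphism. By symmetry, $f$ is an isomorphism if and only if $g$ is.

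Taking $X=M\otimes^{\mathbf L}_QN$ and $Y=M^*\otimes^{\mathbf L}_QN^*$ proves the first assertion. The displayed map is symmetric in $M$ and $N$. Taking $X=M^*\otimes^{\mathbf L}_QN$ and $Y=M\otimes^{\mathbf L}_QN^*$ shows that $\theta_{M,N}$ is an isomorphism if and only if $\theta_{N,M}$ is. ∎

The next lemma is standard; compare [Bu].

**Lemma 2.2.** *Let $Q$ be an ordinary Gorenstein local ring, and let $M,N$ be finitely generated modules. Then $\theta_{M,N}$ is an isomorphism if and only if all $\widehat{\operatorname{Ext}}{}^i_Q(M,N)$ vanish. Likewise, $\theta_{M^*,N}$ is an isomorphism if and only if all $\widehat{\operatorname{Tor}}{}_i^Q(M,N)$ vanish.*

*Proof.* All four conditions are unchanged on replacing $M$ by a syzygy. So assume that $M$ is totally reflexive, with complete resolution $T$. Then $M\simeq T_{\ge0}\simeq\Sigma T_{<0}$, and $\operatorname{Hom}_Q(\Sigma T_{<0},Q)$ is a free resolution of $M^*$. The two maps are represented by
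$$\operatorname{Hom}_Q(\Sigma T_{<0},N)\to\operatorname{Hom}_Q(T_{\ge0},N),\qquad T_{\ge0}\otimes_QN\to\Sigma T_{<0}\otimes_QN.$$
Their cones are shifts of $\operatorname{Hom}_Q(T,N)$ and $T\otimes_QN$. ∎

We use three standard facts about a local ring $R$.

- **(S1)** If $D$ is dualizing and $C$ is semidualizing, then $C^\dagger=\operatorname{RHom}_R(C,D)$ is semidualizing, $C^{\dagger\dagger}\simeq C$, and evaluation $C\otimes^{\mathbf L}_RC^\dagger\to D$ is an isomorphism [Ch, (2.12); Ge, (3.1)].
- **(S2)** If $R$ is Cohen–Macaulay, every semidualizing complex is a shift of a module. If $R$ is Gorenstein, it is a shift of $R$ [Ch, (3.7), (8.6)].
- **(S3)** Poincaré series multiply under $\otimes^{\mathbf L}_R$ on $\mathsf D^f_+(R)$. An object is a shift of $R$ if and only if its Poincaré series is a power of $t$.

**Lemma 2.3.** *Let $X$ be semidualizing and $W\in\mathsf D^f_+(R)$. The unit $u\colon W\to\operatorname{RHom}_R(X,X\otimes^{\mathbf L}_RW)$ is an isomorphism in each of these cases:*

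*(i) $W$ and $X\otimes^{\mathbf L}_RW$ are semidualizing;*

*(ii) $X\otimes^{\mathbf L}_RW=D$ is dualizing. In this case $W\simeq X^\dagger$.*

*Proof.* Let $Z$ be the cone of $u$.

In (i), $\operatorname{RHom}_R(W,u)$ is an isomorphism, because both homotheties are. Thus $\operatorname{RHom}_R(k\otimes^{\mathbf L}_RW,Z)=0$, and so $\operatorname{RHom}_R(k,Z)=0$. As $H(Z)$ is bounded above and degreewise finitely generated, $Z=0$.

In (ii), $X\otimes^{\mathbf L}_Ru$ is a section of the evaluation isomorphism in (S1). So $X\otimes^{\mathbf L}_RZ=0$. Since $Z\in\mathsf D^f_+(R)$, we get $Z=0$. ∎

## 3. Proof of Theorem A

### (a) implies (b)

Given a presentation, put
$$C_\Lambda=R_\Lambda^*\otimes^{\mathbf L}_{R_\Lambda}R\in\mathsf D^f_+(R),\qquad C_i=C_{\{i\}}.$$

*Each $C_\Lambda$ is semidualizing.* Write $U=R_\Lambda$ and $V=R_{\Lambda^c}$, so that $U\otimes^{\mathbf L}_QV\simeq R$. The map $\theta_{U,V}$ is linear over $U\otimes^{\mathbf L}_QV$. It therefore gives isomorphisms in $\mathsf D(R)$
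$$C_\Lambda\simeq U^*\otimes^{\mathbf L}_QV\simeq\operatorname{RHom}_Q(U,V)\simeq\operatorname{RHom}_V(R,V).\tag{1}$$
The last complex is bounded above, so $C_\Lambda\in\mathsf D^f_b(R)$. Adjunction and $\theta_{U^*,V}$ give
$$\operatorname{RHom}_R(C_\Lambda,C_\Lambda)\simeq\operatorname{RHom}_V(U^*\otimes^{\mathbf L}_QV,V)\simeq\operatorname{RHom}_Q(U^*,V)\simeq U\otimes^{\mathbf L}_QV\simeq R.$$
These isomorphisms are $Q$-linear, and $H_0(Q)\to R$ is surjective. So the algebra $\operatorname{Ext}^*_R(C_\Lambda,C_\Lambda)$ lies in degree $0$ and is free of rank one over $R$. Its identity element is then a basis, which proves the claim.

*The product formula.* For disjoint $\Lambda,\Gamma$, Lemma 2.1 gives an isomorphism $R_\Lambda^*\otimes^{\mathbf L}_QR_\Gamma^*\simeq R_{\Lambda\cup\Gamma}^*$, linear over $R_{\Lambda\cup\Gamma}$. Base change to $R$ yields
$$C_\Lambda\otimes^{\mathbf L}_RC_\Gamma\simeq C_{\Lambda\cup\Gamma}.$$
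Also, $C_{[n]}=\operatorname{RHom}_Q(R,Q)$ is dualizing, because $\operatorname{RHom}_R(k,C_{[n]})\simeq k^*$ is a shift of $k$.

*Non-triviality.* Biduality and adjunction give
$$\operatorname{RHom}_{R_i}(k,R_i)\simeq(k\otimes^{\mathbf L}_{R_i}R_i^*)^*\simeq(k\otimes^{\mathbf L}_RC_i)^*.$$
Consequently, without using (P2),
$$R_i\text{ is Gorenstein}\iff C_i\text{ is a shift of }R.\tag{2}$$
Thus the complexes $B_i=C_i$ satisfy (b).

### (b) implies (a)

We use a DG version of the iterated trivial extension in [JLS, AD]. The DG construction with one factor is due to Jørgensen [Jø].

After shifting, represent each $B_i$ by a complex of finite free modules in degrees $\ge0$ with $H_0(B_i)\ne0$. Set
$$S_i=R\ltimes B_i,\qquad S_\Lambda=\bigotimes_{i\in\Lambda}S_i=\bigoplus_{\Gamma\subseteq\Lambda}B_\Gamma,$$
with tensor products over $R$. These are local DG rings, augmented to $R$. Let $\pi_\Lambda\colon S_\Lambda\to B_\Lambda$ be the projection.

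For $\Theta\cap\Lambda=\emptyset$, the $S_\Lambda$-linear map adjoint to $\pi_\Lambda\otimes1$ is an isomorphism
$$S_\Lambda\otimes_RB_\Theta\xrightarrow{\ \simeq\ }\operatorname{RHom}_R(S_\Lambda,B_{\Lambda\cup\Theta}).\tag{3}$$
Indeed, up to reordering tensor factors, it is the direct sum over $\Gamma\subseteq\Lambda$ of the unit maps
$$B_{\Gamma\cup\Theta}\to\operatorname{RHom}_R(B_{\Lambda\setminus\Gamma},B_{\Lambda\cup\Theta}),$$
and Lemma 2.3(i) applies to each of them.

Put $Q=S_{[n]}$ and $D=B_{[n]}$. By (3), $Q\simeq\operatorname{RHom}_R(Q,D)$. Hence $(-)^*\simeq\operatorname{RHom}_R(-,D)$, and $Q$ is Gorenstein.

Let $R_i$ be the quotient $S_{[n]\setminus\{i\}}$ of $Q$. Since $S_\Lambda$ is semifree over $S_\Gamma$ for $\Gamma\subseteq\Lambda$, induction on $|\Lambda|$ gives
$$R_\Lambda\simeq S_{\Lambda^c}\simeq Q\otimes^{\mathbf L}_{S_\Lambda}R.$$
This proves (P1). By (3),
$$R_\Lambda^*\simeq S_{\Lambda^c}\otimes_RB_\Lambda\tag{4}$$
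as DG $R_\Lambda$-modules. Thus $C_i\simeq B_i$, and (2) proves (P2).

For (P3), fix $\Lambda$ and write $S=S_\Lambda$. For a DG $S$-module $N$, consider
$$t_N\colon\operatorname{RHom}_S(R,S)\otimes^{\mathbf L}_SN\to\operatorname{RHom}_S(R,N).$$
Suppose $N=S\otimes_RB_\Theta$ with $\Theta\cap\Lambda=\emptyset$. By (3) and adjunction, the composite
$$\varepsilon_N\colon\operatorname{RHom}_S(R,N)\to N\xrightarrow{\pi_\Lambda\otimes1}B_{\Lambda\cup\Theta}$$
is an isomorphism. Since $\varepsilon_Nt_N=\varepsilon_S\otimes_RB_\Theta$, the map $t_N$ is an isomorphism.

Let $\Gamma\cap\Lambda=\emptyset$. As DG $S$-modules, $Q$, $R_\Gamma$ and $R_\Gamma^*$ are finite direct sums of such modules $N$; for the last one use (4). For every DG $Q$-module $N$, adjunction identifies $t_N$ with $\theta_{R_\Lambda,N}\circ(t_Q\otimes^{\mathbf L}_QN)$. Hence $\theta_{R_\Lambda,R_\Gamma}$ and $\theta_{R_\Lambda,R_\Gamma^*}$ are isomorphisms. Lemma 2.1 now gives (P3).

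### The remaining assertions

If $R$ is Cohen–Macaulay, each $B_\Lambda$ has homology only in degree $0$ by (S2). The presentation just constructed is then classical. For $n=2$ it also satisfies (J2) and (J4): the $B_i$ are maximal Cohen–Macaulay modules, and $\operatorname{Hom}_Q(R_1,R_2)\cong B_1$ by (1). So the theorem of [JLS] is recovered in full.

Let $n=2$. A non-trivial $C$ gives (b) with $B_1=C$ and $B_2=C^\dagger$. Conversely, (b) gives $B_2\simeq B_1^\dagger$ by Lemma 2.3(ii), so $B_1$ is non-trivial.

Let $n=3$. If (b) holds, the $B_{[j]}$ for $0\le j\le3$ form a chain by (S3). Conversely, given a chain $X_0,\dots,X_3$, put $B_1=X_1$, choose a semidualizing $B_2$ with $X_2\simeq X_1\otimes^{\mathbf L}_RB_2$, and put $B_3=X_2^\dagger$.

The product of the $B_i$ is dualizing. By Lemma 2.3(ii), the product of any two is the dual of the third, so it is semidualizing. Write $X_3\simeq X_2\otimes^{\mathbf L}_RZ$. The same lemma gives $B_3\simeq Z\otimes^{\mathbf L}_RX_3^\dagger$. Since the $X_i$ are distinct, (S3) shows that no $B_i$ is a shift of $R$. ∎

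## 4. Semidualizing modules over a trivial extension

From now on $k$ is algebraically closed, and *algebra* means finite-dimensional commutative local $k$-algebra. Over an algebra, $C^\dagger=C^\vee$.

Recall that a module $M$ lies in the *Auslander class* $\mathcal A_C$ if
$$\operatorname{Tor}^R_{>0}(C,M)=0=\operatorname{Ext}_R^{>0}(C,C\otimes_RM)$$
and the unit $M\to\operatorname{Hom}_R(C,C\otimes_RM)$ is bijective.

**Proposition 4.1.** *Let $R$ be an algebra, $M$ a finitely generated $R$-module, and $S=R\ltimes M$.*

*(i) If $X\in\mathsf D^f_+(R)$ and $S\otimes^{\mathbf L}_RX$ is semidualizing, then so is $X$. For a semidualizing $R$-module $C$, the complex $S\otimes^{\mathbf L}_RC$ is semidualizing if and only if $M\in\mathcal A_C$.*

*(ii) Every semidualizing $S$-module is isomorphic to $S\otimes_RC$ or $(S\otimes_RC)^\vee$, for some semidualizing $R$-module $C$ with $M\in\mathcal A_C$.*

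*Proof.* (i) Over $R$ we have $S\otimes^{\mathbf L}_RX=X\oplus(M\otimes^{\mathbf L}_RX)$. By adjunction, the homothety of this $S$-complex is the direct sum of
$$R\to\operatorname{RHom}_R(X,X)\quad\text{and}\quad M\to\operatorname{RHom}_R(X,X\otimes^{\mathbf L}_RM).$$
Both assertions follow, using (S2) for the vanishing of Tor.

(ii) Assume $M\ne0$, and let $E$ be a semidualizing $S$-module. Grade $S$ with $R$ in degree $0$ and $M$ in degree $1$.

*Step 1: $E$ admits a grading.* We use a standard algebraic-group argument. The group $k^\times$ acts on $S$ by $\sigma_t(r,m)=(r,tm)$, and hence on the finite set $\mathfrak S(S)$. As $k^\times$ is divisible, its action on this finite set is trivial. So the linear algebraic group
$$\{(t,g)\in k^\times\times\operatorname{GL}_k(E):g(se)=\sigma_t(s)g(e)\text{ for all }s\in S,\ e\in E\}$$
surjects onto $k^\times$.

A surjection of linear algebraic groups maps maximal tori onto maximal tori [Bo, 11.14]. The group therefore has a cocharacter $u\mapsto(u^\ell,g_u)$ with $\ell>0$. The weight spaces of $g_u$ are $R$-submodules of $E$, and $M$ raises weights by $\ell$. Since $\operatorname{End}_S(E)=S$ is local, $E$ is indecomposable. Hence all weights are congruent modulo $\ell$.

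Reindexing gives a grading $E=E_0\oplus\dots\oplus E_h$ with $E_0\ne0\ne E_h$. The homothety $S\to\operatorname{RHom}_S(E,E)$ respects this internal grading.

*Step 2: $h=1$.* As $R$ is artinian and local, there is a nonzero $R$-linear map $E_0\to E_h$. Extended by zero, it is an $S$-linear endomorphism of degree $h$. So $h\le1$. Since $E$ is faithful and $M\ne0$, we have $h=1$.

*Step 3.* In the derived category of graded $S$-modules, complete the natural maps to triangles
$$S\otimes^{\mathbf L}_RE_0\to E\to K\to,\qquad L\to E\to\operatorname{RHom}_R(S,E_1)\to.$$
The homology of $K$ is bounded below and lies in internal degree $1$. The homology of $L$ is bounded above and lies in internal degree $0$. All these homology modules have finite length.

Let $[X,Y]$ denote the internal degree $-1$ part of the graded complex $\operatorname{RHom}_S(X,Y)$. Since $E$ vanishes in internal degree $-1$ and $K$ vanishes in internal degree $2$, adjunction gives
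$$[S\otimes^{\mathbf L}_RE_0,E]=0,\qquad[K,\operatorname{RHom}_R(S,E_1)]=0.$$
Therefore
$$[K,L]\simeq[K,E]\simeq[E,E]\simeq S_{-1}=0.$$
Suppose $K$ and $L$ are both nonzero. Let $p$ be least with $H_p(K)\ne0$, and let $q$ be greatest with $H_q(L)\ne0$. Then
$$H_{q-p}[K,L]\cong\operatorname{Hom}_S(H_pK,H_qL)_{-1}=\operatorname{Hom}_R(H_pK,H_qL)\ne0,$$
a contradiction.

So either $E\simeq S\otimes^{\mathbf L}_RE_0$ or $E\simeq\operatorname{RHom}_R(S,E_1)$. In the second case $E^\vee\simeq S\otimes^{\mathbf L}_RE_1^\vee$. Now apply (i). ∎

Let $R,A$ be algebras, $X\in\mathsf D^f_+(R)$ and $Y\in\mathsf D^f_+(A)$. By the Künneth formula, $X\otimes_kY$ is semidualizing over $R\otimes_kA$ if and only if both $X$ and $Y$ are semidualizing; see also [Al].

**Corollary 4.2.** *Suppose $A$ is obtained from $k$ by finitely many trivial extensions. For every algebra $R$, the semidualizing $R\otimes_kA$-modules are exactly the modules $C\otimes_kE$ with $C$ semidualizing over $R$ and $E$ semidualizing over $A$.*

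*Proof.* It suffices to show that each semidualizing module is a tensor product over $k$ of an $R$-module and an $A$-module. Induct on the number of extensions, using
$$R\otimes_k(A\ltimes N)=(R\otimes_kA)\ltimes(R\otimes_kN).$$
Both base change along $A\to A\ltimes N$ and $(-)^\vee$ preserve such tensor products. So Proposition 4.1(ii) gives the inductive step. ∎

## 5. Two explicit examples and the proof of Theorem B

Fix $\alpha\in k^\times$. Put $P=k[a,b]/(a^2,b^2)$ and
$$G_0=P[x,y]\big/\big(x^2,\ xy,\ y^2,\ (\alpha a+b)x,\ (a+b)y\big),\qquad G=G_0\ltimes G_0^\vee.$$
Then $G_0=P\ltimes(Px\oplus Py)$, where $Px\cong P/(\alpha a+b)$ and $Py\cong P/(a+b)$. The algebra $G$ is Gorenstein and is obtained from $k$ by trivial extensions.

We use the following matrices. They come from Gasharov and Peeva [GP] and were also exploited by Jorgensen and Şega [JŞ]:
$$d_i=\begin{pmatrix}a&\alpha^ix\\y&b\end{pmatrix},\qquad i\in\mathbb Z.$$
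The relations give $d_id_{i+1}=0$. Let $T'$ be the resulting complex of free $G_0$-modules of rank two, with $d_i\colon T'_i\to T'_{i-1}$.

Filter $T'$ by the square-zero ideal $(x,y)$. On both graded pieces the differential is $\operatorname{diag}(a,b)$. On each of $P$, $Px$ and $Py$, multiplication by $a$ has kernel equal to its image, and so does multiplication by $b$. Hence $T'$ is exact. The same argument applies to its transpose, so $T'\otimes_{G_0}G_0^\vee$ is exact too.

Thus $T=T'\otimes_{G_0}G$ is exact. As $G$ is self-injective, $T$ is a minimal complete resolution of $M=\operatorname{coker}(T_1\to T_0)$.

Let $e_{ij}$ be the $2\times2$ matrix units, and put $W=e_{12}+e_{21}$. Given $2\times2$ matrices $X,Y$ over $k$, make $N=k^2\oplus k^2$ a $G$-module as follows. The ideal $G_0^\vee$ acts as zero, and $a,b,x,y$ send $(u,v)$ to
$$(0,u),\qquad(0,Wu),\qquad(0,Xu),\qquad(0,Yu),$$
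respectively. All products of these four operators vanish, so this is well defined.

The differentials of $T\otimes_GN$ and $\operatorname{Hom}_G(T,N)$ map the top $k^4$ of $N^2$ to its bottom $k^4$. They do so by the matrices
$$\Delta_i=\begin{pmatrix}1&\alpha^iX\\Y&W\end{pmatrix},\qquad\Delta_i'=\begin{pmatrix}1&Y\\\alpha^iX&W\end{pmatrix}.$$
Thus $H_i(T\otimes_GN)\cong\ker\Delta_i\oplus\operatorname{coker}\Delta_{i+1}$ as vector spaces, and similarly for $\operatorname{Hom}_G(T,N)$. Moreover,
$$\det\Delta_i=\det(W-\alpha^iYX),\qquad\det\Delta_i'=\det(W-\alpha^iXY).$$
We have $e_{12}e_{11}=0$, $e_{11}e_{12}=e_{12}$ and $\det(W-\lambda e_{12})=\lambda-1$. This gives two examples.

- **Example I.** Take $\alpha=1$, $X=e_{11}$, $Y=e_{12}$. Then $T\otimes_GN$ is exact, while $\operatorname{Hom}_G(T,N)$ has nonzero homology in every degree.
- **Example II.** Take $k=\mathbb C$, $\alpha=2$, $X=e_{12}$, $Y=e_{11}$. Then $\operatorname{Hom}_G(T,N)$ is exact, while $H_i(T\otimes_GN)\ne0$ exactly for $i=0,-1$.

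In both examples $\operatorname{Tor}^G_{>0}(M,N)=0$.

*Proof of Theorem B.* In either example, put
$$U=G\ltimes M,\qquad V=G\ltimes N,\qquad R=U\otimes_GV=V\ltimes(V\otimes_GM).$$

*The ring $R$ has only trivial semidualizing modules.* By (S2) and Proposition 4.1, the only semidualizing $V$-modules are $V$ and $V^\vee$. By the same proposition, it suffices to show that $V\otimes_GM\notin\mathcal A_{V^\vee}$. Note that $V^\vee\otimes_GT\cong\operatorname{Hom}_G(T,V)^\vee$.

In Example I, $V\otimes_GT$ is exact. So for $i>0$,
$$\operatorname{Tor}_i^V(V^\vee,V\otimes_GM)=H_i(V^\vee\otimes_GT)\ne0.$$

In Example II, $V^\vee\otimes_GT$ is exact. Hence the second map in
$$V\otimes_GM\to\operatorname{Hom}_V(V^\vee,V^\vee\otimes_GM)\to\operatorname{Hom}_V(V^\vee,V^\vee\otimes_GT_{-1})=V\otimes_GT_{-1}$$
is injective. The composite has kernel $H_0(V\otimes_GT)\ne0$. So the first map, which is the unit, is not injective.

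*The presentation.* Let $Q=G[[\mathbf s,\mathbf t]]$, where $\mathbf s=s_1,s_2$ and $\mathbf t=t_1,t_2$. Sending $\mathbf s$ to generators of $M$ gives a surjection $Q\to R_1=U[[\mathbf t]]$. Sending $\mathbf t$ to generators of $N$ gives a surjection $Q\to R_2=V[[\mathbf s]]$. Let $I_1,I_2$ be the kernels.

*(J1) and (J5).* Flat base change gives
$$\operatorname{Tor}^Q_i(R_1,R_2)\cong\operatorname{Tor}_i^{G[[\mathbf s]]}(U,V[[\mathbf s]])\cong\operatorname{Tor}_i^G(U,V).$$
This is the ring $R$ for $i=0$, and it is zero for $i>0$.

*(J2).* Both rings are Cohen–Macaulay. The socle of $G$ lies in $G_0^\vee$, so it kills $N$. It also kills $M$, which embeds in $\mathfrak m_GT_{-1}$. Thus $U$ and $V$ have socles of dimension at least two, and $R_1,R_2$ are not Gorenstein.

*(J4).* Put $G'=G[\mathbf s]/(s_1^2,s_2^2)$. Then $U$ is a $G'$-module and $G'\cong\operatorname{Hom}_G(G',G)$. By base change and Rees's lemma,
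$$\operatorname{Ext}_Q^2(R_1,R_2)\cong\operatorname{Ext}^2_{G[[\mathbf s]]}(U,V[[\mathbf s]])\cong\operatorname{Hom}_{G'}(U,G'\otimes_GV)\cong\operatorname{Hom}_G(U,V).$$
This module surjects $Q$-linearly onto $\operatorname{Hom}_G(M,G)$, on which $\mathbf s$ and $\mathbf t$ act as zero. The latter needs two generators, because $T$ is minimal of rank two.

*The required half of (J3).* Put $\widetilde M=Q\otimes_GM$ and $\widetilde N=Q\otimes_GN$. There are exact sequences of $Q$-modules
$$0\to\widetilde M/\mathbf s\widetilde M\to R_1\to Q/(\mathbf s)\to0,\qquad0\to\widetilde N/\mathbf t\widetilde N\to R_2\to Q/(\mathbf t)\to0.$$
By flatness, the Tate homology of $(\widetilde M,\widetilde N)$ vanishes in Example I, and its Tate cohomology vanishes in Example II.

Both theories have long exact sequences in each variable, and they vanish if either argument has finite projective dimension [AM]. The sequence $\mathbf s$ is regular on $Q$ and $\widetilde M$, and $\mathbf t$ is regular on $Q$ and $\widetilde N$. So the respective vanishing passes to $(R_1,R_2)$. ∎

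## 6. Proofs of Theorem C and Corollary D

**Lemma 6.1.** *Let $C$ be a semidualizing module over an algebra $R$, and let $F$ be a $2$-periodic exact complex of finite free modules. Put $Z_i=\operatorname{coker}(F_{i+1}\to F_i)$. If $C\otimes_RF$ is exact, then $Z_0\in\mathcal A_C$. Otherwise $\operatorname{Tor}^R_i(C,Z_0)\ne0$ for infinitely many $i$.*

*Proof.* For $i>0$ we have $\operatorname{Tor}^R_i(C,Z_0)=H_i(C\otimes_RF)$. With periodicity, this proves the last assertion.

Suppose $C\otimes F$ is exact, so that these Tor modules vanish. Apply $\operatorname{Hom}_R(C,-)$ to
$$0\to C\otimes Z_i\to C\otimes F_{i-1}\to C\otimes F_{i-2}.$$
This shows that the unit $Z_i\to\operatorname{Hom}_R(C,C\otimes Z_i)$ is bijective for every $i$. The exact sequences
$$0\to C\otimes Z_{i+1}\to C\otimes F_i\to C\otimes Z_i\to0$$
then give $\operatorname{Ext}^1_R(C,C\otimes Z_{i+1})=0$ for all $i$. They also give
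$$\operatorname{Ext}_R^{j+1}(C,C\otimes Z_{i+1})\cong\operatorname{Ext}_R^j(C,C\otimes Z_i)\qquad(j\ge1).$$
Induction on $j$ finishes the proof. ∎

### Proof of Theorem C

*Step 1: the base ring.* Let $A=G\ltimes N$ be the algebra from Example I. Regard
$$F^+=A\otimes_GT,\qquad F^-=\operatorname{Hom}_A(F^+,A)$$
as $\mathbb Z/2$-graded complexes, which is possible because $\alpha=1$. We have $A^\vee\otimes_AF^\pm\cong(F^\mp)^\vee$. So Example I shows:

- $F^+$ is exact, and $A^\vee\otimes_AF^+$ is not;
- $F^-$ is not exact, and $A^\vee\otimes_AF^-$ is.

In particular $A\not\cong A^\vee$. By Proposition 4.1, these are the only two semidualizing $A$-modules.

Put $m=n-1$ and $R=A^{\otimes_km}$. For $I\subseteq[m]$, let $D_I$ be the tensor product over $k$ with $A^\vee$ in the positions belonging to $I$ and $A$ elsewhere. By Corollary 4.2, these are all the semidualizing $R$-modules. They are pairwise non-isomorphic, since $D_I$ is free over the $i$th factor exactly when $i\notin I$.

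*Step 2: modules excluded from exactly one Auslander class.* For $\emptyset\ne J\subseteq[m]$, let $F_J$ be the $\mathbb Z/2$-graded tensor product over $k$ with $F^+$ in the positions belonging to $J$ and $F^-$ elsewhere. Because the tensor product is $\mathbb Z/2$-graded, $F_J$ is a $2$-periodic complex of *finitely generated* free $R$-modules.

By the Künneth formula, $D_I\otimes_RF_J$ has nonzero homology if and only if each of its $m$ tensor factors does. By Step 1, this happens if and only if $I=J$. Taking $I=\emptyset$ shows that $F_J$ is exact. Let $M_J$ be its degree-zero cokernel. Lemma 6.1 gives
$$M_J\in\mathcal A_{D_I}\iff I\ne J.\tag{5}$$

*Step 3: the ring $S$.* Put
$$M_{\mathcal F}=R^2\oplus\bigoplus_{J\subseteq[m],\ J\notin\mathcal F}M_J,\qquad S=R\ltimes M_{\mathcal F}.$$
By (5), $M_{\mathcal F}\in\mathcal A_{D_I}$ if and only if $I\in\mathcal F$. For $I\in\mathcal F$, with complements taken in $[n]$, define
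$$C_I=\begin{cases}S\otimes_RD_I&\text{if }n\notin I,\\(S\otimes_RD_{I^c})^\vee&\text{if }n\in I.\end{cases}$$
By Proposition 4.1, these are exactly the semidualizing $S$-modules.

If $n\notin I$, then $R\otimes_SC_I=D_I$, which is indecomposable. If $n\in I$, then $C_I\cong\operatorname{Hom}_R(S,D_{I^c}^\vee)$. Its lowest graded component $\operatorname{Hom}_R(M_{\mathcal F},D_{I^c}^\vee)$ is a direct summand of $R\otimes_SC_I$. That component is decomposable, because $R^2$ is a summand of $M_{\mathcal F}$. Hence
$$R\otimes_SC_I\text{ is indecomposable}\iff n\notin I.\tag{6}$$
Since the $D_I$ are pairwise non-isomorphic, (6) and duality show that the $C_I$ are too.

*Step 4: products.* First let $I,J\in\mathcal F$ with $n\notin I\cup J$. Then
$$C_I\otimes^{\mathbf L}_SC_J\simeq S\otimes^{\mathbf L}_R(D_I\otimes^{\mathbf L}_RD_J).$$
Suppose $I\cap J\ne\emptyset$. Then $D_I\otimes^{\mathbf L}_RD_J$ has $A^\vee\otimes^{\mathbf L}_AA^\vee$ as a tensor factor over $k$. If $r>1$ is the minimal number of generators of $A^\vee$, then $H_0$ of this factor needs $r^2$ generators. So the factor is not semidualizing. By the Künneth formula and Proposition 4.1(i), neither is $C_I\otimes^{\mathbf L}_SC_J$.

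If $I\cap J=\emptyset$, then $D_I\otimes^{\mathbf L}_RD_J\simeq D_{I\cup J}$. Proposition 4.1(i) therefore gives:

> $(*)$ For $n\notin I\cup J$, the complex $C_I\otimes^{\mathbf L}_SC_J$ is semidualizing if and only if $I\cap J=\emptyset$ and $I\cup J\in\mathcal F$. It is then isomorphic to $C_{I\cup J}$.

Now let $I,J,L\in\mathcal F$ be arbitrary. By (S1) and Lemma 2.3(ii), the relation $C_I\otimes^{\mathbf L}_SC_J\simeq C_{L^c}$ is equivalent to the symmetric relation
$$C_I\otimes^{\mathbf L}_SC_J\otimes^{\mathbf L}_SC_L\simeq S^\vee.\tag{7}$$
It remains to prove that (7) holds if and only if $[n]$ is the disjoint union of $I,J,L$.

If $[n]$ is this disjoint union, we may assume $n\in L$, and $(*)$ gives (7).

Conversely, assume (7). Suppose $n$ lies in two of the sets, say $I$ and $L$. We have
$$(R\otimes_SC_I)\otimes_R(R\otimes_SC_J)\cong R\otimes_SC_{L^c}.$$
Tensor products of nonzero finitely generated $R$-modules are nonzero. So by (6), the left side is decomposable and the right side is not, a contradiction. After permuting the sets we may therefore assume $n\notin I\cup J$. Then $(*)$ gives $I\cap J=\emptyset$ and $I\cup J=L^c$. ∎

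### Proof of Corollary D

(1) Arrange $[n]$ in a cycle. Let $\mathcal F$ consist of all arcs, including $\emptyset$ and $[n]$, so $|\mathcal F|=n(n-1)+2$. The modules $C_{[j]}$ for $0\le j\le n$ form a chain of length $n$.

By Theorems A and C, a presentation of length $r$ yields a partition of $[n]$ into $r$ nonempty arcs, all of whose unions are arcs. For $r\ge4$, the union of the first and third arcs in cyclic order is not an arc.

(2) A family $\mathcal F$ can consist of any positive number of complementary pairs, so every positive even integer occurs. Gorenstein rings give the value $1$.

The restriction on parity is known (compare [CS, FS]), and we recall the argument. Suppose the involution $C\mapsto C^\dagger$ has a fixed point $C$ in $\mathfrak S(R)$. Then $C\otimes^{\mathbf L}_RC$ is dualizing, so interchanging its factors is multiplication by a scalar. The same then holds on the tensor square of the graded vector space $H(k\otimes^{\mathbf L}_RC)$, where $k$ is the residue field. This forces that space to be one-dimensional. Hence $C$ is a shift of $R$, and $R$ is Gorenstein.

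(3) Take $n=4$, and let $\mathcal F$ contain all subsets except $\{2,3\}$ and $\{1,4\}$. Then
$$C_{\{1\}}\preceq C_{\{1,2\}}\preceq C_{\{1,2,3\}},\qquad\text{but}\qquad C_{\{1\}}\not\preceq C_{\{1,2,3\}}.$$

(4) In Steps 1 and 2 above, take $m=2$ and $J=\{1\}$. Let $A\to R=A\otimes_kA$ be the inclusion of the first factor, and put $S=R\ltimes M_J$.

Both $F_J$ and $R^\vee\otimes_RF_J=D_{\{1,2\}}\otimes_RF_J$ are exact. So $F_J$ is totally acyclic, and $\operatorname{G-dim}_RS=0$. On the other hand,
$$\operatorname{Ext}^i_A(M_J,A)^\vee\cong\operatorname{Tor}^A_i(M_J,A^\vee)\cong\operatorname{Tor}_i^R(M_J,D_{\{1\}}).$$
By Lemma 6.1, this is nonzero for infinitely many $i$. Since $M_J$ is an $A$-module summand of $S$, we get $\operatorname{G-dim}_AS=\infty$. ∎
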